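\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\hI}{\mathring{I}}
\newcommand{\hT}{\mathring{T}}
\newcommand{\hX}{\mathring{X}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Polynomial Escape and Singular Limits\\ for Intermittent Maps with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demers and Fernandez proved that when a Markov hole is placed away from the neutral fixed point
of a Liverani--Saussol--Vaienti map, the surviving mass decays at an explicit polynomial rate and
its normalized distribution converges to the point mass at that fixed point. We give a short,
self-contained proof of both statements. It rests on the convexity of the two branches and on
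counting binary words, and it uses no induced map, distortion estimate, invariant measure or
spectral theory. It applies to every hole with nonempty interior that stays away from the fixed
point, and it requires no continuity of the initial density. We also give a brief proof of the
companion result on Ces\`aro limits in general open systems, under a corrected hypothesis.
\end{abstract}

\section{Introduction and setting}

Since the work of Pianigiani and Yorke \cite{PY}, two questions have guided the theory of maps
with holes: how fast does mass escape, and how is the remaining mass distributed? For uniformly
expanding maps, one typically finds exponential escape and an absolutely continuous limiting
distribution; see the survey \cite{DY}.

Demers and Fernandez \cite{DF} showed that a neutral fixed point changes both answers. For the
maps of \cite{LSV} with a Markov hole, escape is polynomial and the limiting distribution is a
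point mass. Their proof starts from distortion bounds and from exponential escape for an induced
map. It then decomposes the surviving orbits in two different ways, one for each statement, and
identifies the limit by compactness in a space of log-H\"older densities.

Later treatments also proceed by inducing. Demers and Todd \cite{DT} use Young towers to study the
geometric potentials of the open system. Bunimovich and Su \cite{BS} obtain asymptotic expansions
for the survival probability from operator renewal theory, and Duvall \cite{Du} derives
conditioned renewal laws from hypotheses on a killed induced operator. The work closest to ours is
that of Wang and Su \cite[Section 5.1]{WS}. For $0<\gamma<1$, they recover the results of
\cite{DF} for the holes and densities considered below. They pass to a smaller hole and estimate
the mass that lies away from the origin at a given time. The key input is a bound from \cite{BS}
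on open renewal operators acting on functions of bounded variation.

Our contribution is a proof that needs none of these tools. We also pass to a smaller hole, namely
a cylinder, so that surviving itineraries avoid a fixed word $v$. We give each word a weight, the
largest slope of its inverse branch, and let $u_n$ be the total weight of the words of length $n$
that avoid $v$ and end in $1$. The sequence $u_n$ is summable, because $v$ can occur for the first
time only once. Cutting words at a marked run of zeros then gives a convolution inequality, which
upgrades summability to $u_n\lesssim n^{-1-1/\gamma}$. Both theorems follow directly from this
bound.

Each ingredient has a precedent. The monotonicity that comes from convex branches was exploited by
Lasota and Yorke \cite{LY}, and again in \cite{LSV}. Appending a forbidden word to the words that
avoid it is a standard device in pattern counting \cite{GO}. Our convolution inequality is modeled
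on the identity $U'=UF'U$ for $U=(1-F)^{-1}$, familiar from renewal theory (compare
\cite{CNW,Go}), and the passage from summability to decay is in the spirit of \cite{Si}. The easy
lower bound on the surviving mass is that of \cite{DF}.

\subsection{Setting}

Fix $\gamma>0$, let $I=[0,1)$, and define $T:I\to I$ by
\[
T(x)=\begin{cases} x+2^\gamma x^{1+\gamma} & \text{if } 0\leq x<\frac12,\\
2x-1 & \text{if } \frac12\leq x<1.\end{cases}
\]
The two inverse branches extend to maps $\psi_0:[0,1]\to[0,\frac12]$ and
$\psi_1:[0,1]\to[\frac12,1]$, which are $C^1$, increasing and concave. Put $a_{-1}=1$ and, for
$n\geq0$, put $a_n=\psi_0^n(\frac12)$ and $J_n=[a_n,a_{n-1})$.

The \emph{hole} is a Borel set $H\subset I$ such that
\begin{equation}\label{eq:hole}
H \text{ has nonempty interior and } H\subset[a_h,1)\text{ for some } h\geq0 .
\end{equation}
In \cite{DF}, one has $\gamma<1$ and $H$ is a cylinder contained in some $J_h$, so
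\eqref{eq:hole} holds.

The set of points surviving through time $t$ is $\hI^t=\bigcap_{j=0}^tT^{-j}(I\setminus H)$, and
$\hT^t$ is the restriction of $T^t$ to $\hI^t$. We write $m$ for Lebesgue measure, $|A|$ for
$m(A)$, and $\mu_f$ for the measure with density $f$. Thus
$\hT^t_*\mu_f(A)=\mu_f(\hI^t\cap T^{-t}A)$. The symbols $\lesssim$ and $\gtrsim$ denote
inequalities up to a positive constant depending only on $\gamma$, $H$ and $f$, and $\approx$
means that both hold.

\section{Statement of Results}

\subsection{Results for the open system $\hT$}

We consider measurable densities $f\geq0$ such that, for some $\alpha\in[0,1)$ and $x_0\in(0,1)$,
\begin{equation}\label{eq:order}
\inf_{0<x<x_0}x^\alpha f(x)>0\qquad\text{and}\qquad\sup_{0<x<1}x^\alpha f(x)<\infty .
\end{equation}
The first theorem gives the rate of escape.

\begin{Thm}\label{thm:escape}
Under \eqref{eq:hole} and \eqref{eq:order}, we have
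$\mu_f(\hI^t)\approx t^{-\frac{1-\alpha}{\gamma}}$ for $t\geq1$. In particular,
$-\log\mu_f(\hI^t)/\log t$ converges to $\frac{1-\alpha}{\gamma}$.
\end{Thm}

The second locates the surviving mass.

\begin{Thm}\label{thm:convergence}
Under \eqref{eq:hole} and \eqref{eq:order}, as $t\to\infty$,
\[
\nu_t:=\frac{\hT^t_*\mu_f}{\mu_f(\hI^t)}\longrightarrow\delta_0\ \text{ weakly},
\qquad\text{and}\qquad
\frac{\mu_f(\hI^{t+1})}{\mu_f(\hI^t)}=1-O(1/t).
\]
\end{Thm}

These statements contain Theorems 2.1 and 2.2 of \cite{DF}, the second of which also assumes that
$f$ is piecewise log-H\"older. They are proved in Sections \ref{sec:escape} and
\ref{sec:convergence}. For $f=1$, they give $m(\hI^t\setminus\hI^{t+1})\lesssim t^{-1-1/\gamma}$.
This is \cite[Lemma 3.9]{DF} without its logarithmic factor, an improvement that also follows from
\cite{WS}.

\subsection{General open systems}

The third theorem of \cite{DF} is independent of the other two, and we treat it for completeness.
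Let $T$ be a Borel map of a compact metric space $X$, let $H\subset X$ be open, and let $\mu$ be a
Borel probability measure. Define $\hX^t$, for $0\leq t\leq\infty$, and $\hT^t$ as above. The
boundary points of $\hX^1$ are counted among the discontinuities of $\hT$. Assume that
$\mu(\hX^t)>0$ for all finite $t$, and set
\[
\nu_t=\frac{\hT^t_*\mu}{\mu(\hX^t)},\qquad
\bar\nu_t=\frac1t\sum_{s=0}^{t-1}\nu_s,\qquad
G=\bigcup_{i\geq1}\operatorname{int}\Big(\bigcup_{j=0}^iT^{-j}H\Big).
\]

\begin{Thm}\label{thm:mean}
Suppose that $\mu(G)=1$ and that, along some sequence $t\to\infty$, we have
$\frac1t\log\mu(\hX^t)\to0$ and $\bar\nu_t\to\mu_\infty$ weakly. Then $\mu_\infty(G)=0$, so
$\mu_\infty$ is singular with respect to $\mu$. If the discontinuities of $\hT$ form a
$\mu_\infty$-null set, then $\mu_\infty$ is $T$-invariant and $\mu_\infty(\hX^\infty)=1$.
\end{Thm}

When $\lim_t\frac1t\log\mu(\hX^t)=0$, this covers every limit point of $\bar\nu_t$. The arXiv
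version of \cite[Theorem 2.3]{DF} asserts the conclusion for every limit point assuming only that
the $\limsup$ is $0$. Remark \ref{rem:example} shows that this assumption is too weak.

\section{Proofs}

\subsection{Preliminary estimates}

Put $\beta=1+\frac1\gamma$. We need the standard estimates
\begin{equation}\label{eq:spacing}
a_n\approx(n+1)^{-1/\gamma}\qquad\text{and}\qquad|J_n|\approx(n+1)^{-\beta}\qquad(n\geq0).
\end{equation}
To check them, let $y_n=(2a_n)^\gamma\in(0,1]$, so that $a_{n-1}=a_n(1+y_n)$. For $n\geq1$, the
mean value theorem gives
\[
\frac1{y_n}-\frac1{y_{n-1}}=\frac{1-(1+y_n)^{-\gamma}}{y_n}\in[\gamma2^{-\gamma-1},\gamma].
\]
Hence $y_n\approx(n+1)^{-1}$, and \eqref{eq:spacing} follows because $|J_n|=a_ny_n$. In
particular, the intervals $J_n$ partition $(0,1)$. Note also that
\begin{equation}\label{eq:slow}
x<a_n\quad\Longrightarrow\quad T^jx<a_{n-j}\quad\text{for }0\leq j\leq n .
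\end{equation}

The \emph{itinerary} of $x$ is the sequence $\theta_0\theta_1\cdots$, where $\theta_j=0$ if
$T^jx<\frac12$ and $\theta_j=1$ otherwise. For a binary word $w=w_1\cdots w_n$, let
$\psi_w=\psi_{w_1}\circ\cdots\circ\psi_{w_n}$; the empty word gives the identity. The interval
$I_w=\psi_w(I)$ consists of the points whose itinerary begins with $w$. Thus $I_{wz}=\psi_w(I_z)$
and $J_n=I_{0^n1}$. Define the \emph{weight} of $w$ by
\[
d(w)=\psi_w'(0).
\]
The next lemma takes the place of all distortion estimates.

\begin{Lem}\label{lem:weight}
For all words $w$ and $z$,
\[
\textup{(a)}\ \ |I_w|\leq d(w),\qquad
\textup{(b)}\ \ d(wz)\leq d(w)\,d(z),\qquad
\textup{(c)}\ \ d(w1)\,|I_{0z}|\leq|I_{w0z}|.
\]
\end{Lem}

\begin{proof}
A composition of increasing concave maps is concave, so $\psi_w'$ is nonincreasing. Therefore
$|I_w|=\int_0^1\psi_w'\leq d(w)$ and $d(wz)=\psi_w'(\psi_z(0))\,d(z)\leq d(w)\,d(z)$. Since
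$I_{0z}\subset[0,\frac12)$, we also have
\[
|I_{w0z}|=\int_{I_{0z}}\psi_w'\geq\psi_w'(\tfrac12)\,|I_{0z}|=2\,d(w1)\,|I_{0z}|. \qedhere
\]
\end{proof}

We now fix a word $v$ such that
\begin{equation}\label{eq:v}
I_v\subset H\quad\text{and}\quad v\text{ has at least two letters }1 .
\end{equation}
If $H$ is a cylinder $I_w$, take $v=w11$. In general, choose an interior point of $H$ that is not
one of the countably many iterated preimages of $0$. Its itinerary has infinitely many $1$'s.
Since $d(0)=1$ and $d(1)=\frac12$, parts (a) and (b) show that the cylinders containing this point
shrink to it. Any long enough prefix of its itinerary will therefore do.

\subsection{Estimating escape rates -- proof of Theorem \ref{thm:escape}}\label{sec:escape}

For $n\geq1$, let $W_n$ be the set of words of length $n$ that end in $1$ and do not contain $v$
as a string of consecutive letters. Let $W_0$ consist of the empty word, and put
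\[
u_n=\sum_{w\in W_n}d(w).
\]
Everything rests on the following bound.

\begin{Lem}\label{lem:main}
$u_n\lesssim n^{-\beta}$ for $n\geq1$.
\end{Lem}

We first prove a much weaker statement.

\begin{Lem}\label{lem:sum}
$U:=\sum_{n\geq0}u_n$ is finite.
\end{Lem}

\begin{proof}
Let $k$ be the length of $v$. For $n\geq1$, let $E_n$ be the union of the disjoint intervals
$I_{w0v}$ over all $w$ such that $w1\in W_n$. By Lemma \ref{lem:weight}(c),
$u_n|I_{0v}|\leq|E_n|$. If $x\in E_n$, then the shortest prefix of its itinerary that contains $v$
has length between $n$ and $n+k$. So each point lies in at most $k+1$ of the sets $E_n$, and
$\sum_{n\geq1}|E_n|\leq k+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Call $b_i=0^{i-1}1$ the \emph{block} of length $i\geq1$, and put $q_i=i\,d(b_i)$. Lemma
\ref{lem:weight}(c) with $w=0^{i-1}$ and $z=1$ gives $d(b_i)\leq|J_i|/|J_1|$. By
\eqref{eq:spacing}, $q_i\lesssim i^{-1/\gamma}$.

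Each $w\in W_n$ is, in a unique way, a concatenation of blocks, and their lengths add up to $n$.
Marking one of these blocks writes $w=w'b_iw''$ with $w'\in W_j$, $w''\in W_l$ and $j+i+l=n$. The
triple $(w',b_i,w'')$ determines both $w$ and the mark, and Lemma \ref{lem:weight}(b) gives
$i\,d(w)\leq d(w')\,q_i\,d(w'')$. Summing over all words and all marks, we obtain
\begin{equation}\label{eq:key}
n\,u_n\leq\sum_{\substack{j+i+l=n\\ i\geq1,\ j,l\geq0}}u_j\,q_i\,u_l .
\end{equation}
In each term, one of $i$, $j$, $l$ is at least $n/3$. Bound the corresponding factor by its
maximum and sum over the other two indices. For $n\geq2$, this gives
\[
u_n\leq\frac{U^2}{n}\max_{i\geq n/3}q_i+\varepsilon_n\max_{n/3\leq j<n}u_j,
\qquad\text{where }\ \varepsilon_n=2U\,\frac{q_1+\cdots+q_n}{n}.
\]
The first term is at most $Cn^{-\beta}$ for some constant $C$, and $\varepsilon_n\to0$ because
$q_i\to0$. Choose $n_0\geq1$ such that $3^\beta\varepsilon_n\leq\frac12$ for $n>n_0$. Then choose
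$K\geq2C$ such that $u_n\leq Kn^{-\beta}$ for $1\leq n\leq n_0$. By induction, for $n>n_0$,
\[
u_n\leq Cn^{-\beta}+\varepsilon_nK(n/3)^{-\beta}\leq Kn^{-\beta}. \qedhere
\]
\end{proof}

We now translate Lemma \ref{lem:main} into a bound on the surviving mass in each $J_i$.

\begin{Pro}\label{pro:local}
$\mu_f(\hI^t\cap T^{-t}J_i)\lesssim(t+i+1)^{-1-\frac{1-\alpha}{\gamma}}$ for all $t,i\geq0$.
\end{Pro}

\begin{proof}
Let $n=t+i+1$ and $x\in\hI^t\cap T^{-t}J_i$. The first $n$ letters of the itinerary of $x$ form
the word $w=\theta_0\cdots\theta_{t-1}0^i1$. By \eqref{eq:v}, a copy of $v$ in $w$ cannot start at
a position $j<t$, since $T^jx\notin H$. Nor can it lie inside $0^i1$, which has a single $1$.
Hence $w\in W_n$, and Lemmas \ref{lem:weight}(a) and \ref{lem:main} give
\[
|\hI^t\cap T^{-t}J_i|\leq u_n\lesssim n^{-\beta}.
\]
Moreover, $T^{n-1}x\geq a_0$, so $x\geq a_{n-1}$ by \eqref{eq:slow}. Thus
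$f(x)\lesssim a_{n-1}^{-\alpha}\lesssim n^{\alpha/\gamma}$. Multiplying the two bounds proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape}]
The intervals $J_i$ cover $(0,1)$ and the set $T^{-t}\{0\}$ is finite. Summing Proposition
\ref{pro:local} over $i\geq0$ therefore gives $\mu_f(\hI^t)\lesssim t^{-\frac{1-\alpha}{\gamma}}$.
Conversely, $[0,a_{t+h})\subset\hI^t$ by \eqref{eq:hole} and \eqref{eq:slow}. As soon as
$a_{t+h}\leq x_0$, we get
\[
\mu_f(\hI^t)\gtrsim\int_0^{a_{t+h}}x^{-\alpha}\,dx\gtrsim t^{-\frac{1-\alpha}{\gamma}}.
\]
The finitely many smaller values of $t$ are covered because $\mu_f(\hI^t)$ is nonincreasing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convergence}}\label{sec:convergence}

Dividing the bound in Proposition \ref{pro:local} by the lower bound in Theorem \ref{thm:escape}
gives $\nu_t(J_i)\lesssim1/t$, uniformly in $i$. Hence
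\[
\nu_t\big([a_r,1)\big)\lesssim\frac{r+1}{t}\qquad\text{for all }r\geq0\text{ and }t\geq1 .
\]
Since $a_r\to0$, the probability measures $\nu_t$ converge weakly to $\delta_0$. Finally,
$T^{-1}H\subset[a_{h+1},1)$, so
\[
0\leq1-\frac{\mu_f(\hI^{t+1})}{\mu_f(\hI^t)}=\nu_t(T^{-1}H)\lesssim\frac1t .
\]
This completes the proof. \qed

\subsection{General open systems -- proof of Theorem \ref{thm:mean}}

Let $r_s=\mu(\hX^{s+1})/\mu(\hX^s)$. The probability measure $T_*\nu_s$ is the sum of
$r_s\nu_{s+1}$ and a positive measure of mass $1-r_s$ carried by $H$. So for every Borel set $A$,
\[
|\nu_s(T^{-1}A)-\nu_{s+1}(A)|\leq1-r_s\leq-\log r_s .
\]
Averaging over $0\leq s<t$ and telescoping, we find
\begin{equation}\label{eq:almost}
|\bar\nu_t(T^{-1}A)-\bar\nu_t(A)|\leq\eta_t:=\frac{1-\log\mu(\hX^t)}{t},
\end{equation}
and $\eta_t\to0$ along the given sequence. Since $\bar\nu_t(H)=0$, it follows that
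$\bar\nu_t(T^{-j}H)\leq j\eta_t$ for every $j$. By the portmanteau theorem, each of the open sets
in the definition of $G$ is $\mu_\infty$-null. Thus $\mu_\infty(G)=0$.

In particular, the interior of $X\setminus\hX^1$ is $\mu_\infty$-null. Under the additional
hypothesis, $\mu_\infty$-almost every point is then an interior point of $\hX^1$ at which $T$ is
continuous. The continuous mapping theorem gives $T_*\bar\nu_t\to T_*\mu_\infty$ along the
sequence, and \eqref{eq:almost} yields $T_*\mu_\infty=\mu_\infty$. As $\mu_\infty(H)=0$, we
conclude that $\mu_\infty(\hX^\infty)=1$. \qed

\begin{Rem}\label{rem:example}\upshape
The condition $\limsup_t\frac1t\log\mu(\hX^t)=0$ does not force every limit point to be singular.
Let $X=\{0\}\cup\{1/n:n\geq1\}$ and $H=\{1\}$. Let $T$ fix $0$ and $1$, and send $\frac1{n+1}$ to
$\frac1n$. Put $r_s=\frac12$ if $(2j)!\leq s<(2j+1)!$ for some $j\geq1$, and $r_s=1-2^{-s-1}$
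otherwise. The formula $\mu(\hX^t)=\frac12r_0\cdots r_{t-1}$ defines a probability measure that
charges every point except $0$. So $T$ is nonsingular and $\mu(G)=1$.

Along $t=(2j)!$, we have $-\log\mu(\hX^t)\leq(2j-1)!+O(1)=o(t)$, so the $\limsup$ is $0$. On the
other hand, $\nu_s(\{\frac12\})=1-r_s$. Along $t=(2j+1)!$, every limit point of $\bar\nu_t$
therefore gives mass $\frac12$ to the isolated point $\frac12$, which is an atom of $\mu$.
\end{Rem}

\end{document}
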